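\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{th41}{Theorem 4.1}
\newtheorem*{th55}{Theorem 5.5}
\newtheorem*{th61}{Theorem 6.1}
\numberwithin{equation}{section}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\e}{exp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\journal{}

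\begin{document}

\begin{frontmatter}

\title{The sharp bound on the nilpotency class in Schur's exponent problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>1$ be a power of a prime $p\geq 5$. We exhibit a six generator group of exponent $q$ and nilpotency class $2p-1$ whose Schur multiplier has exponent $pq$. Together with a recent theorem of Xing and Zheng, this shows that the exponent of the multiplier divides $q$ for all finite groups of exponent $q$ and class at most $c$ if and only if $c\leq 2p-2$. This answers their question on sharpness, and the best possible bound on the class is now known for every prime.
\end{abstract}

\begin{keyword}
Schur multiplier \sep exponent \sep finite $p$-groups \sep nilpotency class \sep surface groups.
\MSC[2020] 20D15 \sep 20F14 \sep 20F18 \sep 20F40 \sep 20J05 \sep 20J06
\end{keyword}

\end{frontmatter}

\section{Introduction}

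Write $\M(G)=H_2(G,\Z)$ for the Schur multiplier of a finite group $G$. Schur's exponent problem asks when
\begin{equation}\label{E1}
\tag{1} \e(\M(G))\mid \e(G).
\end{equation}
We are concerned with the largest nilpotency class which guarantees \eqref{E1} for a finite $p$-group.

A. E. Antony, P. Komma and V. Z. Thomas proved \eqref{E1} for odd $p$ and class $5$ in \cite{AKT1}, and for class at most $p$ in \cite{AKT2}. M. Vaughan-Lee \cite{VL2} reached class $8$ for $p=3,5$ and class $12$ for $p=7$. The strongest general result is that of Z. Xing and S. Zheng \cite{XZ}, who prove \eqref{E1} for odd $p$ and class at most $2p-2$. In the other direction, machine computations have produced counterexamples of class $4$ for $p=2$ (\cite{BKW}) and of class $9$ for $p=3,5$ (\cite{VL1}). G. Havas conjectured that for every prime $p>3$, the largest quotient of exponent $p$ and class $2p-1$ of the surface group of genus $2$ is a counterexample. Already for $p=7$ this was beyond the available programs (see Section 5 of \cite{VL1}). Xing and Zheng ask whether for every $p>3$ there is any $p$-group of class $2p-1$ violating \eqref{E1}. We show that there is one, of any prescribed exponent. The proof is uniform in $p$ and needs no computer. The main results, in the order of the sections, are as follows.

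In Section 3, we construct $\SL_2$-invariant functions on the free group $F_2$ of rank $2$ which grow in a prescribed way along the cosets of cyclic subgroups. In Section 4, we reduce them modulo $q$ to obtain the next Theorem. Here $I$ is the augmentation ideal of $\Z[F_2]$.

\begin{th41}
Let $q>1$ be a power of a prime $p\geq5$. There is an additive map $\nu:\Z[F_2]\to\Z/q\Z$ vanishing on $I^{2p-1}$ such that for all $g,h\in F_2$,
\[
\nu\big((1+g+\dots+g^{q-1})h\big)=
\begin{cases} 0 &\text{if } g\in F_2^p\gamma_2(F_2),\\ q/p &\text{otherwise.}\end{cases}
\]
\end{th41}

The idea of looking at these sums in this degree comes from the work of G. E. Wall on the Hughes problem (\cite{W1}, \cite{W2}). That problem was treated by computation for $5\leq p\leq 19$ by Wall, Khukhro, Havas and Vaughan-Lee (see \cite{HV}). We do not use their results.

Section 5 contains our main Theorem. The choice of a product of commutators as the defining relator follows \cite{BKW}, \cite{VL1} and the conjecture of Havas.

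\begin{th55}
Let $q>1$ be a power of a prime $p\geq5$, and let $G$ be the largest quotient of
\[
\langle a_1,b_1,a_2,b_2,a_3,b_3 \mid [a_1,b_1][a_2,b_2][a_3,b_3]\rangle
\]
having exponent dividing $q$ and class at most $2p-1$. Then $G$ has exponent $q$ and class $2p-1$, and $\e(\M(G))=pq$.
\end{th55}

This is the statement conjectured by Havas, for all powers of $p$, but with genus $3$ in place of genus $2$. We do not settle the case of genus $2$. In Section 6, we deduce the optimal form of the results of \cite{AKT1}, \cite{AKT2} and \cite{XZ} quoted above.

\begin{th61}
Let $q>1$ be a power of a prime $p\geq5$, and let $c\geq 1$. Then \eqref{E1} holds for all finite groups of exponent $q$ and class at most $c$ if and only if $c\leq 2p-2$.
\end{th61}

\section{Preparatory Results}

Unless stated otherwise, $p\geq 5$ is a prime, $n=p-1$, and $q>1$ is a power of $p$. In a group we write $[g,h]=ghg^{-1}h^{-1}$. If $G=F/R$ with $F$ free, then $\M(G)\cong (R\cap\gamma_2(F))/[F,R]$ by Hopf's formula.

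The first part of the next Theorem is Theorem 1.1(1) of \cite{XZ}, and the second is a special case of Theorem 4.1 of \cite{KT}. Neither is needed to show that our groups violate \eqref{E1}.

\begin{theorem}\label{T:known}
Let $p$ be an odd prime and let $G$ be a finite $p$-group.
\begin{itemize}
\item[$(i)$] If $G$ has class at most $2p-2$, then $\e(\M(G))\mid\e(G)$.
\item[$(ii)$] If $G$ has class at most $p^2$, then $\e(\gamma_2(G))\mid p\e(G/Z(G))$.
\end{itemize}
\end{theorem}

For $0\leq d\leq n$, let $S_d$ be the space of homogeneous polynomial functions of degree $d$ on $\Fp^2$. These are the simple $\Fp[\SL_2(\Fp)]$-modules (see \cite{A}), and $\dim S_d=d+1$. By lifting idempotents, we can fix an idempotent $e\in\Fp[\SL_2(\Fp)]$ which acts as $1$ on $S_0$ and as $0$ on $S_1,\dots,S_n$. It fixes every invariant vector. Since the functor $W\mapsto eW$ is exact, $e$ annihilates every module having no trivial composition factor. Let $H:\Fp^2\to\Fp$ be the function with $H(0)=0$ and $H(v)=1$ for $v\neq0$.

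\begin{lemma}\label{L:idem}
\begin{itemize}
\item[$(i)$] Let $\varphi$ be a homogeneous polynomial function of degree $d$ on $\Fp^2$, where $1\leq d\leq 2n+1$. If $d\neq 2n$, then $e\varphi=0$. If $d=2n$, then $e\varphi\in\Fp H$.
\item[$(ii)$] If $\varphi,\psi$ are independent linear forms, then $e(\varphi^n\psi^n)=-H$.
\item[$(iii)$] If $\varphi,\psi$ are linear forms, then $e$ takes the bilinear form $\varphi(v)\psi(w)$ to a multiple of $\det(v,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_d$ be the space of functions $\varphi$ with $\varphi(0)=0$ and $\varphi(\lambda v)=\lambda^d\varphi(v)$ for $\lambda\in\Fp^{\times}$. It has dimension $p+1$ and depends only on $d$ modulo $n$. Recall that a polynomial of degree less than $2n$ sums to zero over $\Fp^2$.

Let $0<d<n$. The pairing $\sum_v\varphi(v)\psi(v)$ between $P_d$ and $P_{n-d}$ is perfect and invariant. The subspaces $S_d$ and $S_{n-d}$ are orthogonal and their dimensions add up to $p+1$. So the composition factors of $P_d$ are $S_d$ and the dual of $S_{n-d}$, and $eP_d=0$. Further, $\sum_vH(v)=-1$ gives $P_n=S_n\oplus\Fp H$. This proves $(i)$. Part $(ii)$ follows from $\varphi^n\psi^n=\varphi^n+\psi^n-H$, and $(iii)$ follows from $S_1\otimes S_1\cong S_2\oplus\Fp\det$.
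\end{proof}

We next fix notation for free algebras. The standard facts used below can be found in \cite{R}. Let $\cG\subset\Q\langle\langle x,y\rangle\rangle$ be the group of exponentials of Lie series in $x,y$. For $g\in\cG$, let
\[
v(g)=X(g)x+Y(g)y
\]
be its component of degree $1$. We normalize the determinant on $\Q x+\Q y$ by $\det(x,y)=1$. The group $\SL_2(\Q)$ acts on the algebra and on $\cG$ by linear substitutions.

A \emph{functional} is a finite linear combination of coefficients of words. Its \emph{bidegree} is $(m,r)$ if all these words have $m$ letters $x$ and $r$ letters $y$. By the Poincar\'e--Birkhoff--Witt theorem, restriction to $\cG$ identifies the functionals with the polynomials in the coordinates of $\log g$, and it respects bidegrees. The product of functions corresponds to the shuffle product of functionals, which has integer structure constants. The same holds for any alphabet.

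Put $y_i=(\operatorname{ad}x)^i(y)/i!$ for $i\geq0$. By Lazard elimination, the $y_i$ freely generate a complete subalgebra $U$, and the elements $g\in\cG$ with $X(g)=0$ are the exponentials of Lie series in the $y_i$. We write $[i_1,\dots,i_r]$ for the functional on $U$ giving the coefficient of $y_{i_1}\cdots y_{i_r}$. Let $\delta$ be the derivation with $\delta x=y$ and $\delta y=0$, and put
\[
d_{ij}=\frac1{i+1}-\frac1{j+1}.
\]
We will use the functionals
\[
K_{ij}=[i,j]-[j,i],\qquad L_{ijk}=[i,j,k]+[k,j,i]-\tfrac13\Sigma_{ijk},
\]
where $\Sigma_{ijk}$ is the sum of the six terms obtained by permuting the entries of $[i,j,k]$.

\begin{lemma}\label{L:delta}
We have $\delta U\subset U$, and on $U$,
\begin{align*}
[i]\circ\delta&=0,\qquad K_{ij}\circ\delta=2d_{ij}\,[i+j+1],\\
L_{ijk}\circ\delta&=d_{ij}K_{i+j+1,\,k}+d_{kj}K_{j+k+1,\,i}.
\end{align*}
\end{lemma}

\begin{proof}
Let $y(s)=e^{sx}ye^{-sx}=\sum s^iy_i$. Since $\delta(e^{sx})e^{-sx}=\int_0^sy(u)\,du$, the series $\delta y(s)$ is the Lie bracket of this integral with $y(s)$. Comparing coefficients yields $\delta y_k=\sum_{i+j=k-1}d_{ij}y_iy_j$. Hence $[i]\circ\delta=0$, $[i,j]\circ\delta=d_{ij}[i+j+1]$ and
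\[
[i,j,k]\circ\delta=d_{ij}[i+j+1,k]+d_{jk}[i,j+k+1].
\]
As $d_{ji}=-d_{ij}$, we get $\Sigma_{ijk}\circ\delta=0$ and the stated formulas.
\end{proof}

\section{Invariants with a prescribed leading term}

Let $\cO=\Z[1/6]$. No prime is fixed in this section.

\begin{definition}
Let $\cI_m$ be the $\cO$-module of $\SL_2(\Q)$-invariant functionals of bidegree $(m,m)$ whose values on words lie in $\cO$. The \emph{symbol} of an invariant functional $f$ is
\[
\sym(f)=f(e^we^{-tx}),\qquad\text{where } w=\sum_{i\geq0}w_iy_i \text{ and } w_0=1.
\]
It is a polynomial in $t,w_1,w_2,\dots$. We set $\cS_m=\sym(\cI_m)$.
\end{definition}

Since $e^we^{-tx}\in\cG$, the symbol is multiplicative, and so $\cS_m\cS_{m'}\subset\cS_{m+m'}$. The next lemma explains why we want the symbol $t^m$.

\begin{lemma}\label{L:top}
Let $f\in\cI_m$ and $\sym(f)=t^m$. For all $g,h\in\cG$, the function $s\mapsto f(g^sh)$ is a polynomial of degree at most $m$, in which the coefficient of $s^m$ is $\det(v(g),v(h))^m$.
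\end{lemma}

\begin{proof}
We have $f(g^sh)=\sum_k s^kf((\log g)^kh)/k!$, so the claim is a set of polynomial identities in $\log g$ and $\log h$. We may therefore assume $v(g)\neq0$, and then $v(g)=y$ by invariance. Now every term of $\log g$ contains $y$, and the part linear in $y$ is some $w$ as in the definition. The part of $h$ not containing $y$ is $e^{-tx}$, where $t=-X(h)=\det(v(g),v(h))$. Since $f$ has degree $m$ in $y$, the terms with $k>m$ vanish, and the coefficient of $s^m$ is $f(w^me^{-tx})/m!=f(e^we^{-tx})=t^m$.
\end{proof}

Symbols will be computed as iterated integrals in the sense of Chen \cite{C}. Define $M_i(\eta)$ and $\mu_i$ by
\[
e^{\eta tx}we^{-\eta tx}=\sum_iM_i(\eta)y_i,\qquad \mu_i=\int_0^1M_i(\eta)\,d\eta.
\]
Then $M_0=\mu_0=1$ and $M_i'=itM_{i-1}$. By induction on $i$,
\begin{equation}\label{E:M}
M_i(\eta)=\sum_{k=0}^i\binom ik\mu_{i-k}t^kB_k(\eta),
\end{equation}
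where $B_k$ is the $k$th Bernoulli polynomial: the two sides have the same derivative and the same mean. The series $g(\eta)=e^{\eta(w+tx)}e^{-\eta tx}$ satisfies $g(0)=1$ and $g'=g\sum M_iy_i$. For a functional $\Phi$ on $U$, we call $\Phi(g(1))$ the \emph{value} of $\Phi$. Thus the value of $[i_1,\dots,i_r]$ is
\begin{equation}\label{E:int}
\int_{0<\eta_1<\dots<\eta_r<1}M_{i_1}(\eta_1)\cdots M_{i_r}(\eta_r)\,d\eta_1\cdots d\eta_r .
\end{equation}

\begin{lemma}\label{L:ext}
Let $1\leq r\leq m\leq4$, and let $\Phi$ be an $\cO$-linear combination of functionals $[i_1,\dots,i_r]$ with $i_1+\dots+i_r=m$. Suppose that $\Phi\circ\delta=0$ and that the value of $\Phi$ lies in $\cO[t,\mu_1,\mu_2]$. Then this value belongs to $\cS_m$.
\end{lemma}

\begin{proof}
We first extend $\Phi$ to an invariant. For $g\in\cG$ with $v(g)\neq0$, choose $A\in\SL_2(\Q)$ with $Av(g)=y$. Then $Ag\in U$, and we put $f(g)=\Phi(Ag)$. The stabilizer of $y$ consists of the substitutions $e^{\lambda\delta}$, so $f$ is well defined and invariant. Writing $X=X(g)$ and $Y=Y(g)$, we may take
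\begin{align*}
Ax&=Yx, & Ay&=Y^{-1}y-Xx &&\text{if } Y\neq0,\\
Ax&=X^{-1}y+Yx, & Ay&=-Xx &&\text{if } X\neq0.
\end{align*}
Hence $Y^rf$ and $X^rf$ agree, on these two open sets, with polynomials in the coordinates of $\log g$. As $X$ and $Y$ are coprime, $f$ extends to a polynomial. If we apply $x\mapsto\lambda x$, $y\mapsto\lambda y$ to $g$, then $Ag$ changes by $x\mapsto\lambda^2x$, $y\mapsto y$, and $f(g)$ is multiplied by $\lambda^{2m}$. So $f$ is an invariant functional of degree $2m$, hence of bidegree $(m,m)$. For $g=e^we^{-tx}$, we have $Ax=x$, $Ay=y+tx$ and $Ag=e^{w+tx}e^{-tx}$. Therefore $\sym(f)$ is the value of $\Phi$.

It remains to show that $f$ takes values in $\cO$ on words. Since $xy_i=y_ix+(i+1)y_{i+1}$, every word of bidegree $(m,m)$ is an integral combination of elements $ux^s$ of the same bidegree, where $u$ is a word of length $m$ in the $y_i$. We prove that $f(ux^s)\in\cO$.

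If $X(g)=0$ and $Y(g)\neq0$, then $f(g)=Y(g)^{m-r}\Phi(g)$, and $Y(g)=[0](g)$. So the restriction of $f$ to $U$ is the shuffle product of $\Phi$ with $m-r$ copies of $[0]$. This settles the case $s=0$.

If $s=m$, then $u=y^m$, and $f(y^mx^m)$ is $\pm(m!)^2$ times the symbol at $t=1$, $w=y$. At this point $\mu_1=1/2$ and $\mu_2=1/3$, so $f(y^mx^m)\in\cO$.

For $0<s<m$, we use induction on $s$. Let $\partial$ be the derivation on polynomials in the $y_i$ with $\partial y_0=1$ and $\partial y_i=0$ for $i>0$. Since $s<m$, the letter $y_0$ occurs at most $m-1$ times in $u$. Hence
\[
u_1=\sum_{k=0}^{m-1}\frac{(-1)^k}{(k+1)!}\,y_0^{k+1}\partial^ku
\]
satisfies $\partial u_1=u$, and its coefficients lie in $\cO$ because $m\leq4$. Let $\delta'$ be the derivation with $\delta'x=0$ and $\delta'y=x$. Then $\delta'y_i=0$ for $i>0$. Moving $x$ to the right gives $\delta'u_1=(\partial u_1)x+u_2$, where $u_2$ is an $\cO$-combination of words in the $y_i$. By invariance,
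\[
0=f(\delta'(u_1x^{s-1}))=f(ux^s)+f(u_2x^{s-1}),
\]
and the last term lies in $\cO$ by the induction hypothesis.
\end{proof}

The next lemma is the only numerical computation in the paper.

\begin{lemma}\label{L:table}
The following table gives $\Phi\circ\delta$ and the value of $\Phi$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{|c|c|c|}
\hline
\Phi & \Phi\circ\delta & \text{value of }\Phi\\
\hline
K_{03} & \frac32[4] & \frac12\mu_2t-\frac1{60}t^3\\
K_{12} & \frac13[4] & \frac13\mu_1^2t-\frac16\mu_2t+\frac1{180}t^3\\
\hline
L_{030} & \frac32K_{40} & -\frac1{30}\mu_1t^2\\
L_{012} & -\frac16K_{40} & \frac1{45}\mu_1t^2\\
\hline
L_{040} & \frac85K_{50} & -\frac1{15}\mu_2t^2+\frac1{315}t^4\\
L_{013} & -\frac12K_{32}-\frac14K_{50} & \frac1{60}\mu_1^2t^2+\frac1{40}\mu_2t^2-\frac1{1680}t^4\\
L_{022} & \frac23K_{32} & \frac1{30}\mu_1^2t^2-\frac1{180}\mu_2t^2+\frac1{7560}t^4\\
L_{031} & \frac34K_{41}+\frac14K_{50} & -\frac1{30}\mu_1^2t^2+\frac1{40}\mu_2t^2-\frac1{840}t^4\\
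L_{121} & \frac13K_{41} & \frac1{45}\mu_1^2t^2-\frac1{60}\mu_2t^2+\frac1{1260}t^4\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
The middle column is Lemma \ref{L:delta}. Write $\int_0^\eta M_i=\mu_i\eta+J_i(\eta)$. The value of $\Sigma_{ijk}$ is $\mu_i\mu_j\mu_k$. In \eqref{E:int}, we integrate first over the variables which do not belong to $M_j$. This shows that the values of $K_{ij}$ and $L_{ijk}$ are respectively
\begin{gather*}
2\int_0^1M_j\,(\mu_iB_1+J_i)\,d\eta,\\
-2\int_0^1M_j\,\big(\mu_i\mu_kB_2+(\mu_iJ_k+\mu_kJ_i)B_1+J_iJ_k\big)\,d\eta .
\end{gather*}
Put $s=\eta-\frac12$ and $u=s^2-\frac14$. Then $B_1=s$, $B_2=u+\frac16$, $B_3=su$ and $B_4=u^2-\frac1{30}$. By \eqref{E:M}, we have $J_0=0$ and
\[
J_1=\tfrac12tu,\qquad J_2=\mu_1tu+\tfrac13t^2su,\qquad J_3=\tfrac32\mu_2tu+\mu_1t^2su+\tfrac14t^3u^2 .
\]
Terms odd in $s$ integrate to zero, and the integrals of $u,u^2,u^3$ are $-\frac16$, $\frac1{30}$, $-\frac1{140}$. Substituting these and \eqref{E:M} gives the last column. For instance, the value of $L_{013}$ is
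\begin{align*}
-2\int_0^1(\mu_1+ts)sJ_3\,d\eta&=-(2\mu_1^2+3\mu_2)t^2\int_0^1 s^2u\,d\eta-\tfrac12t^4\int_0^1 s^2u^2\,d\eta\\
&=\tfrac1{120}(2\mu_1^2+3\mu_2)t^2-\tfrac1{1680}t^4.\qedhere
\end{align*}
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{T:inv}
For every even $m\geq4$, there is an $f\in\cI_m$ with $\sym(f)=t^m$.
\end{theorem}

\begin{proof}
Lemma \ref{L:ext} applied to $[1]$ and $[2]$ gives $\mu_1\in\cS_1$ and $\mu_2\in\cS_2$. By Lemma \ref{L:table}, each of the following functionals satisfies $\Phi\circ\delta=0$ and has the value shown on its right:
\begin{align*}
108K_{12}-24K_{03}&:\quad t^3+(36\mu_1^2-30\mu_2)t,\\
6L_{030}+54L_{012}&:\quad \mu_1t^2,\\
15L_{040}+96L_{013}+72L_{022}&:\quad (4\mu_1^2+\mu_2)t^2,\\
45L_{040}-288L_{031}+648L_{121}&:\quad t^4+(24\mu_1^2-21\mu_2)t^2 .
\end{align*}
By Lemma \ref{L:ext}, the first two values lie in $\cS_3$ and the last two lie in $\cS_4$. The second, third and fourth lines show in turn that $\mu_1^2t^2$, $\mu_2t^2$ and $t^4$ belong to $\cS_4$. Let $\kappa=36\mu_1^2-30\mu_2\in\cS_2$. Then $\kappa t^2\in\cS_4$, and
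\[
t^6=(t^3+\kappa t)^2-2\kappa\cdot t^4-\kappa\cdot\kappa t^2\in\cS_6 .
\]
Every even $m\geq4$ is a sum of fours and sixes, so $t^m\in\cS_m$.
\end{proof}

\section{A group of class at most $2p$}

We identify $F_2$ with the subgroup of $\cG$ freely generated by $e^x$ and $e^y$. The functions $X$ and $Y$ are then the exponent sums. For $g\in F_2$, we write $H(g)$ for the value of $H$ at $(X(g),Y(g))$ modulo $p$, and we put $N_g=1+g+\dots+g^{q-1}$.

\begin{theorem}\label{T:nu}
Let $q>1$ be a power of a prime $p\geq5$. There is an additive map $\nu:\Z[F_2]\to\Z/q\Z$ vanishing on $I^{2p-1}$ such that $\nu(N_gh)=(q/p)H(g)$ for all $g,h\in F_2$.
\end{theorem}

\begin{proof}
Since $n=p-1$ is even and at least $4$, Theorem \ref{T:inv} gives $f\in\cI_n$ with symbol $t^n$. In a product of the series $e^{\pm x}$ and $e^{\pm y}$, a word of bidegree $(n,n)$ has its coefficient in $\Z_{(p)}$. Hence $f(F_2)\subset\Z_{(p)}$. Let
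\[
\chi=(1-X^n)(1-Y^n),
\]
and let $\nu$ be the reduction of $\chi-f$ modulo $q$. Both $\chi$ and $f$ are functionals of degree at most $2n$, so $\nu$ vanishes on $I^{2n+1}=I^{2p-1}$.

We have $N_g=\sum_{k\geq1}\binom qk(g-1)^{k-1}$, and the terms with $k\geq2p$ lie in $I^{2p-1}$. For $k<2p$ and $k\neq p$, the coefficient $\binom qk$ is divisible by $q$, while $\binom qp\equiv q/p \pmod q$. So it is enough to prove that
\[
(\chi-f)\big((g-1)^nh\big)\equiv H(g)\pmod p .
\]
Let $D=\det(v(g),v(h))$. By Lemma \ref{L:top} and Wilson's theorem,
\[
-f\big((g-1)^nh\big)=-n!\,D^n\equiv D^n\pmod p .
\]
Next, $(g-1)^n\equiv1+g+\dots+g^n\pmod p$. So $\chi((g-1)^nh)$ is congruent to the number of $s\in\Fp$ with $sv(g)+v(h)\equiv0 \pmod p$. If $H(g)=0$, then this number and $D$ are both divisible by $p$. If $H(g)=1$, then this number is congruent to $1-D^n$. In both cases, the two contributions add up to $H(g)$.
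\end{proof}

We now use $\nu$ to build a group of triangular matrices in which the commutators $[u^q,u']$ are completely known.

\begin{prop}\label{P:E}
There is a finite $p$-group $E$ of class at most $2p$, a central element $\zeta\in E$ of order $p$ and a homomorphism $\pi=(\pi_1,\dots,\pi_4):E\to\Fp^4$ with the following properties.
\begin{itemize}
\item[$(i)$] For all $u,u'\in E$, we have $[u^q,u']=\zeta^k$, where
\[
k=H(\pi_1(u),\pi_2(u))\,\big(\pi_3(u)\pi_4(u')-\pi_4(u)\pi_3(u')\big).
\]
\item[$(ii)$] There are $u_1,\dots,u_4\in E$, mapped by $\pi$ to the standard basis, such that $[u_3,u_4]$ is central and $[u_3,u_4]^q=1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varepsilon:\Z[F_2]\to\Fp$ be the augmentation modulo $p$. Since $hN_g=N_{hgh^{-1}}h$, Theorem \ref{T:nu} yields
\begin{equation}\label{E:two}
\nu(rN_gr')=(q/p)H(g)\varepsilon(r)\varepsilon(r')\qquad\text{for } r,r'\in\Z[F_2].
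\end{equation}
Let $\Lambda$ be the quotient of $\Z[F_2]$ by the largest two-sided ideal contained in $\ker\nu$. This ideal contains $q$ and $I^{2p-1}$, so $\Lambda$ is a finite ring of $p$-power order, on which $\nu$ is defined. Let $P$ and $\bar I$ be the images of $F_2$ and $I$ in $\Lambda$. We draw three consequences from \eqref{E:two}.
\begin{itemize}
\item If $r$ maps to $0$ in $\Lambda$, then taking $g=e^x$ and $r'=1$ gives $\varepsilon(r)=0$. So $\varepsilon$ is defined on $\Lambda$.
\item If $g$ maps to $1$, then $N_g$ maps to $q=0$, and hence $H(g)=0$. So $X$ and $Y$ are defined modulo $p$ on $P$.
\item In $\Lambda$ we have $hN_g=N_g=N_gh$ for all $g,h\in P$. In particular, $g^q=1$.
\end{itemize}

Consider the upper triangular $3\times3$ matrices whose entries in positions $(1,2)$, $(2,2)$, $(2,3)$ lie in $\Lambda$ and whose other entries lie in $\Z/q\Z$. They form an associative ring if the product of a $(1,2)$ entry $r$ and a $(2,3)$ entry $c$ is taken to be $\nu(rc)$. Let $E$ be the group of all matrices
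\[
(r,g,c,s):=\begin{pmatrix}1&r&s\\0&g&c\\0&0&1\end{pmatrix},\qquad r,c\in\Lambda,\quad g\in P,\quad s\in\Z/q\Z .
\]
Explicitly,
\[
(r,g,c,s)(r',g',c',s')=(rg'+r',\ gg',\ c+gc',\ s+s'+\nu(rc')).
\]
We have $E\subset1+J$, where $J$ is the ideal of matrices whose diagonal lies in $0\times\bar I\times0$. For $k\geq3$, the $\Lambda$-entries of an element of $J^k$ lie in $\bar I^{k-1}$, and its $(1,3)$ entry lies in $\nu(\bar I^{k-2})$. Since $\bar I^{2p-1}=0$, we get $J^{2p+1}=0$. Hence $E$ is a finite $p$-group of class at most $2p$.

Put $\zeta=(0,1,0,q/p)$ and $\pi(r,g,c,s)=(X(g),Y(g),\varepsilon(r),\varepsilon(c))$. Let $u=(r,g,c,s)$ and $u'=(r',g',c',s')$. Then $u^q=(rN_g,1,N_gc,s_0)$ for some $s_0$. Since $N_gg'=g'N_g=N_g$, the products $u^qu'$ and $u'u^q$ agree in the first three coordinates. Their last coordinates differ by $\nu(rN_gc')-\nu(r'N_gc)$, so \eqref{E:two} gives $(i)$. For $(ii)$, take
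\[
u_1=(0,e^x,0,0),\quad u_2=(0,e^y,0,0),\quad u_3=(1,1,0,0),\quad u_4=(0,1,1,0),
\]
and note that $[u_3,u_4]=(0,1,0,1)$.
\end{proof}

\section{Nilpotency class $2p-1$}

Let $F$ be free on $a_1,b_1,a_2,b_2,a_3,b_3$, and let $z=[a_1,b_1][a_2,b_2][a_3,b_3]$. Let $V=F/F^p\gamma_2(F)$, and write $\bar g$ for the image of $g\in F$ in $V$. We have $V=V_1\oplus V_2\oplus V_3$, where $V_k$ has the basis $\bar a_k,\bar b_k$. Let $\alpha_k,\beta_k$ be the corresponding coordinate functions. For $\varphi,\psi\in V^*$ and $v,w\in V$, put
\[
(\varphi\wedge\psi)(v,w)=\varphi(v)\psi(w)-\psi(v)\varphi(w),\qquad H_{\varphi,\psi}(v,w)=H(\varphi(v),\psi(v)).
\]
We abbreviate $\omega_k=\alpha_k\wedge\beta_k$ and $H_k=H_{\alpha_k,\beta_k}$. Note that $H_k\omega_k=\omega_k$. The form $\omega=\omega_1+\omega_2+\omega_3$ makes $V$ a symplectic space. We write $\langle\ ,\ \rangle$ for the dual form on $V^*$, normalized by $\langle\alpha_k,\beta_k\rangle=1$.

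We are looking for an image of $F$ of class at most $2p$ in which $z$ and all $q$th powers are central, but $z^q\neq1$. We obtain it from images in which the $q$th powers fail to be central, by making the failures cancel.

\begin{definition}
Let $T:V\times V\to\Fp$ be a function and let $\lambda\in\Fp$. The pair $(T,\lambda)$ is \emph{admissible} if there are a finite $p$-group $E$ of class at most $2p$, a central element $\zeta\in E$ of order $p$ and a homomorphism $\rho:F\to E$ such that $\rho(z)$ is central in $E$,
\[
\rho(z)^q=\zeta^\lambda,\quad\text{and}\quad[\rho(g)^q,\rho(h)]=\zeta^{T(\bar g,\bar h)}\ \text{ for all } g,h\in F.
\]
Let $\cA$ be the set of admissible pairs, and let $\cX=\{T:(T,0)\in\cA\}$.
\end{definition}

\begin{lemma}\label{L:A}
\begin{itemize}
\item[$(i)$] $(\omega_k,1)\in\cA$ for $k=1,2,3$.
\item[$(ii)$] $\cA$ and $\cX$ are vector spaces over $\Fp$.
\item[$(iii)$] $\cX$ is stable under $\Sp(V)$.
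\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] Let $E$ be the group of upper unitriangular $3\times3$ matrices over $\Z/pq\Z$. Send $a_k,b_k$ to its two standard generators, and send the other generators to $1$. Then $\rho(z)$ is central of order $pq$, and we take $\zeta=\rho(z)^q$. As $E$ has class $2$, we have $[\rho(g)^q,\rho(h)]=[\rho(g),\rho(h)]^q=\zeta^{\omega_k(\bar g,\bar h)}$.

\item[$(ii)$] Suppose two pairs are realized by $(E,\zeta,\rho)$ and $(E',\zeta',\rho')$. Then their sum is realized by the map which $(\rho,\rho')$ induces into $(E\times E')/\langle(\zeta,\zeta'^{-1})\rangle$. A nonempty subset of an $\Fp$-space which is closed under addition is a subspace.

\item[$(iii)$] The group $F$ is the fundamental group of a closed orientable surface of genus $3$ with a disc removed, and $z$ is the boundary loop. By Theorem 6.4 of \cite{FM}, every element of $\Sp_6(\Z)$ is induced on homology by an orientation preserving homeomorphism of the closed surface. After an isotopy, this homeomorphism fixes the disc pointwise. The map $\Sp_6(\Z)\to\Sp(V)$ is onto, since $\Sp(V)$ is generated by transvections. So every element of $\Sp(V)$ is induced by an automorphism of $F$ fixing $z$. Composing $\rho$ with these automorphisms proves the claim.\qedhere
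\end{itemize}
\end{proof}

\begin{lemma}\label{L:basic}
Let $\varphi,\psi\in V^*$ be independent with $\langle\varphi,\psi\rangle=0$. Let $\alpha,\beta\in V^*$ be orthogonal to both $\varphi$ and $\psi$, with $\langle\alpha,\beta\rangle\neq0$. Then $H_{\varphi,\psi}\cdot(\alpha\wedge\beta)\in\cX$.
\end{lemma}

\begin{proof}
Map $F$ to the group $E$ of Proposition \ref{P:E} by
\[
a_1\mapsto u_1,\quad a_2\mapsto u_2,\quad b_1,b_2\mapsto1,\quad a_3\mapsto u_3,\quad b_3\mapsto u_4 .
\]
Then $\rho(z)=[u_3,u_4]$ and $\pi\circ\rho=(\alpha_1,\alpha_2,\alpha_3,\beta_3)$. Hence $H_{\alpha_1,\alpha_2}\,\omega_3\in\cX$. In general, we may rescale $\beta$ so that $\langle\alpha,\beta\rangle=1$. By Witt's theorem, an element of $\Sp(V)$ carries $(\alpha_1,\alpha_2,\alpha_3,\beta_3)$ to $(\varphi,\psi,\alpha,\beta)$, and Lemma \ref{L:A} applies.
\end{proof}

The next lemma provides the cancellation.

\begin{lemma}\label{L:omega}
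The form $\omega$ belongs to $\cX$.
\end{lemma}

\begin{proof}
Let $e_k\in\Fp[\SL(V_k)]$ be the idempotent of Lemma \ref{L:idem}, and let $\mathbf e=e_1e_2e_3$. By Lemma \ref{L:A}, the space $\cX$ is stable under $\mathbf e$ and under permutations of the indices $1,2,3$.

Let $\varphi=\sum\varphi_k$ and $\psi=\sum\psi_k$ with $\varphi_k,\psi_k\in V_k^*$. Assume that for each $k$, the forms $\varphi_k,\psi_k$ are either independent or both zero. Expand
\[
H_{\varphi,\psi}=\varphi^n+\psi^n-\varphi^n\psi^n
\]
into products of homogeneous polynomials on $V_1$, $V_2$, $V_3$. By Lemma \ref{L:idem}$(i)$, such a product is killed by $\mathbf e$ unless each of its three degrees is $0$ or $2n$. Only the terms $-\varphi_k^n\psi_k^n$ remain, and Lemma \ref{L:idem}$(ii)$ gives
\begin{equation}\label{E:avg}
\mathbf e\,H_{\varphi,\psi}=\sum_{k:\ \varphi_k\neq0}H_k .
\end{equation}
Each $\omega_l$ is invariant under all the groups $\SL(V_k)$, so $\mathbf e$ commutes with multiplication by $\omega_l$.

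First apply Lemma \ref{L:basic} with $\varphi=\alpha_1+\alpha_2$, $\psi=\beta_1-\beta_2$, $\alpha=\alpha_3$ and $\beta=\beta_3$. By \eqref{E:avg}, we get $(H_1+H_2)\omega_3\in\cX$. Permuting the indices and adding, we obtain
\[
\Omega:=\sum_{k\neq l}H_k\omega_l\in\cX .
\]

Next apply Lemma \ref{L:basic} with
\[
\varphi=\alpha_1+\alpha_2+\alpha_3,\quad\psi=\beta_1+\beta_2-2\beta_3,\quad\alpha=\alpha_1-\alpha_2,\quad\beta=\beta_1-\beta_2 .
\]
This shows that $\cX$ contains
\[
T=H_{\varphi,\psi}\cdot(\omega_1+\omega_2)-H_{\varphi,\psi}\cdot(\alpha_1\wedge\beta_2+\alpha_2\wedge\beta_1).
\]
By \eqref{E:avg}, $\mathbf e$ takes the first summand to $(H_1+H_2+H_3)(\omega_1+\omega_2)$. The second summand is a linear combination of functions
\[
\theta_1(v)\theta_2(v)\theta_3(v)\,\xi(w).
\]
Here each $\theta_i$ is a homogeneous polynomial on $V_i$, and the three degrees add up to $n+1$ or $2n+1$. Moreover, $\xi\in V_l^*$ and $\deg\theta_k\geq1$, where $\{k,l\}=\{1,2\}$. By Lemma \ref{L:idem}$(i)$, $e_k$ kills such a function unless $\deg\theta_k=2n$. In that case $\deg\theta_l+\deg\theta_3=1$, and $e_3$ kills it unless $\deg\theta_3=0$. In the remaining case $\theta_l$ is linear, and Lemma \ref{L:idem}$(i)$ and $(iii)$ show that $\mathbf e$ takes the function to a multiple of $H_k\omega_l$. Since $H_k\omega_k=\omega_k$, we conclude that
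\[
\mathbf e\,T=\omega_1+\omega_2+\sum_{k\neq l}c_{kl}H_k\omega_l\in\cX
\]
for some $c_{kl}\in\Fp$. Summing over the six permutations of the indices gives $4\omega+(\sum c_{kl})\Omega\in\cX$. Therefore $\omega\in\cX$.
\end{proof}

We are ready to prove the main Theorem.

\begin{theorem}\label{T:main}
Let $q>1$ be a power of a prime $p\geq5$, and let $G$ be the largest quotient of
\[
\langle a_1,b_1,a_2,b_2,a_3,b_3 \mid [a_1,b_1][a_2,b_2][a_3,b_3]\rangle
\]
having exponent dividing $q$ and class at most $2p-1$. Then $G$ has exponent $q$ and class $2p-1$, and $\e(\M(G))=pq$.
\end{theorem}

\begin{proof}
We have $G=F/R$, where $R$ is the product of $F^q$, $\gamma_{2p}(F)$ and the normal closure of $z$. The group $G$ is a finite $p$-group with abelianization $(\Z/q\Z)^6$, so its exponent is $q$.

By Lemma \ref{L:A}, $(\omega,3)\in\cA$, and by Lemma \ref{L:omega}, $(\omega,0)\in\cA$. Hence $(0,3)\in\cA$. Let $\rho:F\to E$ realize this pair. Then $\rho(F^q)$ and $\rho(z)$ are central in $\rho(F)$. So is $\rho(\gamma_{2p}(F))$, because $E$ has class at most $2p$. Thus $\rho([F,R])=1$. On the other hand, $\rho(z^q)=\zeta^3\neq1$, and so $z^q\notin[F,R]$. Since $z\in R\cap\gamma_2(F)$, it represents an element of the $p$-group $\M(G)$ whose order is at least $pq$.

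By Theorem \ref{T:known}$(i)$, the class of $G$ cannot be less than $2p-1$. A Schur cover of $G$ has class at most $2p\leq p^2$, its central quotient has exponent dividing $q$, and its commutator subgroup contains $\M(G)$. Therefore Theorem \ref{T:known}$(ii)$ gives $\e(\M(G))=pq$.
\end{proof}

A group of class $2p-1$ violating \eqref{E1} needs at least four generators, by Theorem 1.3(1) of \cite{XZ}. Theorem \ref{T:main} shows that six are enough. Our argument does not reach four, since Lemma \ref{L:basic} requires an isotropic plane orthogonal to a hyperbolic plane.

\section{The best possible bound on the nilpotency class}

\begin{theorem}\label{T:sharp}
Let $q>1$ be a power of a prime $p\geq5$, and let $c\geq 1$. Then \eqref{E1} holds for all finite groups of exponent $q$ and class at most $c$ if and only if $c\leq 2p-2$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{T:known}$(i)$ and Theorem \ref{T:main}.
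\end{proof}

The primes $2$ and $3$ have been dealt with earlier, so the answer is now complete.

\begin{corollary}\label{C:all}
For any prime $p$, let $c(p)$ be the largest integer such that \eqref{E1} holds for all finite $p$-groups of class at most $c(p)$. Then $c(2)=3$, $c(3)=8$, and $c(p)=2p-2$ for $p\geq5$.
\end{corollary}

\begin{proof}
For $p\geq5$, this is Theorem \ref{T:sharp}. By Theorems 7 and 8 of \cite{VL2} and the remarks there on exponent $3$, \eqref{E1} holds for $2$-groups of class at most $3$ and for $3$-groups of class at most $8$. It fails for a $2$-group of class $4$ by \cite{BKW}, and for a $3$-group of class $9$ by \cite{VL1}.
\end{proof}

The following table compares the information on $c(p)$ given by earlier papers with Corollary \ref{C:all}.

\begin{center}
\textbf{Table I}
\end{center}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
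\hline
$p$ & \cite{AKT1}, \cite{AKT2} & \cite{VL1}, \cite{VL2} & \cite{XZ} & Corollary \ref{C:all}\\
\hline
$5$ & $\geq5$ & $=8$ & $\geq8$ & $=8$\\
\hline
$7$ & $\geq7$ & $\geq12$ & $\geq12$ & $=12$\\
\hline
$11$ & $\geq11$ & -- & $\geq20$ & $=20$\\
\hline
$p\geq13$ & $\geq p$ & -- & $\geq2p-2$ & $=2p-2$\\
\hline
\end{tabular}
\end{center}

\end{document}
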